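\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Red{{\rm Red}}
\def\fpr{{\rm fpr}}
\def\rk{{\rm rk}}
\def\ind{{\rm ind}}
\newcommand{\sg}[1]{\langle{#1}\rangle}

\begin{document}
\title[Reducible fibers of polynomials]{Normal imprimitivity systems and reducible fibers of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the rational numbers $a$ for which $f(x)-a$ is reducible over $\Q$, where $f\in\Q[x]$ is arbitrary. We show that, for all but finitely many $a$, the reducibility comes from a left compositional factor of $f$ which is indecomposable, or is a quadratic polynomial in an indecomposable one, or has degree at most $12$. As an application, we show that an iterate of $f$ beyond the third has only finitely many new reducible fibers. Both bounds are attained.
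\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a polynomial with rational coefficients of degree at least two. If $f=u\circ v$, where $u,v\in\Q[x]$, then $u$ is called a {\it left factor} and $v$ a {\it right factor} of $f$. If in every such equality one of the factors is linear, then $f$ is {\it indecomposable}. Set
$$\Red(f)=\{a\in\Q\ |\ f(x)-a\ \text{is reducible over}\ \Q\}.$$
This is the set of exceptions in the Hilbert irreducibility theorem for $f(x)-t$. Its determination up to a finite set is a long standing problem (see \cite{kn}).

Clearly, $\Red(u)\subseteq\Red(f)$ for any left factor $u$. Say that $f$ is {\it newly reducible} at $a\in\Red(f)$ if $a\notin\Red(u)$ for all left factors $u$ of smaller degree, and call $f$ {\it essential} if this happens for infinitely many $a$. Up to a finite set, $\Red(f)$ is the union of the sets $\Red(u)$ over the essential left factors $u$ of $f$. Every indecomposable polynomial is essential, and for indecomposable $u$ of degree greater than $20$ the set $\Red(u)$ is known from the work of M\"uller \cite{mu} and Guralnick and Shareshian \cite{gs} (see \cite{kn}, Theorem 1.1). Thus the main question is which {\it decomposable} polynomials are essential. The simplest example is $x^4$, in view of the factorization of $x^4+4y^4$.

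K\"onig and Neftin \cite{kn} showed that $f_1\circ\dots\circ f_s$, $s\geq2$, is not essential if all $f_i$ are indecomposable with non-solvable monodromy groups and $\deg f_1>20$. Their hypothesis excludes every polynomial having a factor of degree $2,3,4$, a power, or a Chebyshev polynomial anywhere in its decomposition. Such factors have recently been treated for {\it integer} $a$, by Behajaina, K\"onig, and Neftin \cite{bkn} in their solution of the Davenport--Lewis--Schinzel problem, and then by K\"onig \cite{ko}. For integer $a$ the Siegel theorem restricts attention to functions with at most two poles. For rational $a$ all coverings of genus zero or one must be considered, and the problem remained open.

In this paper we remove all restrictions on $f$. Our main result, Theorem \ref{main}, states that {\it a decomposable essential polynomial of degree greater than $12$ has the form
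\begin{equation}\label{sq} f=\alpha P^2+\beta,\qquad \alpha,\beta\in\Q,\end{equation}
where $P\in\Q[x]$ is indecomposable with non-solvable monodromy group, and the quotient of the curve $P(x)+P(y)=0$ by $(x,y)\mapsto(y,x)$ has genus at most one}. Moreover, if $\deg P>20$, then all but finitely many newly reducible fibers come from rational points of this quotient. Hence $\Red(f)$ is described for every $f$, up to a finite set and up to the contribution of left factors of small degree, which we do not tabulate.

Further, we apply this result to the iterates $f^{\circ l}$. The question for which $l$ the set $\Red(f^{\circ l})\setminus\Red(f^{\circ(l-1)})$ can be infinite is recorded as open in \cite{kn} (see \cite{ij} for related questions and examples). We prove that this set is finite for all $f$ and all $l\geq4$.

Our starting point is the approach of Muzychuk and Pakovich \cite{mp}. They showed that an element with one or two cycles forces the imprimitivity systems of a group to be normal, that is, formed by orbits of normal subgroups, up to a defect of index two, and deduced a Jordan--H\"older theorem for decompositions. We use the same normal subgroups for a different purpose. An essential polynomial has only one minimal imprimitivity system, and in this situation the corresponding normal subgroup is shown to act differently on different blocks. It therefore moves a factor of $f(x)-t$ in many ways, and the curve parametrizing such factors has genus at least two. Other lower bounds for these subgroups are central in \cite{kn}, \cite{knr}, \cite{bkn}, and Propositions \ref{large} and \ref{cyc} overlap with results of those papers. The estimation of genera through fixed point ratios goes back to \cite{gt}. The classification of finite simple groups enters only through Theorem \ref{list}, and no computer calculations are used.

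In the Appendix we exhibit an essential polynomial of degree $12$ which is not of the form \eqref{sq}, essential polynomials \eqref{sq} of arbitrarily large degree, and an essential third iterate.

\section{Kernels of imprimitivity systems of polynomials}
\subsection{Monodromy groups, multipliers, and sections}
Let $f\in\Q[x]$ have degree $n$. Denote by $X$ the set of roots of $f(x)-t$, and by $A$ and $G\trianglelefteq A$ its Galois groups over $\Q(t)$ and $\C(t)$. The Puiseux expansions at infinity identify $X$ with $\Z/n$ so that the monodromy at infinity is $\sigma:x\mapsto x+1$. The Galois action on their coefficients gives all {\it multipliers} $x\mapsto ux$, $u\in(\Z/n)^*$, and $A$ is generated by $G$ and the multipliers.

The local monodromies $\gamma_i$ at the finite critical values will be called {\it branch cycles}. They generate $G$, and $\sum\ind(\gamma_i)=n-1$, where the index of a permutation is its degree minus the number of its cycles. We call $f$ {\it cyclic} if it has one branch cycle, and {\it dihedral} if it has two and both are involutions. Up to linear changes over $\C$, these polynomials are $x^n$ and $T_n$, $n\geq3$, where $T_n(v+1/v)=v^n+v^{-n}$.

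An imprimitivity system of $G$ consists of the residue classes modulo a divisor $r$ of $n$. Hence it is $A$-invariant and corresponds to a decomposition
$$f=h\circ k,\qquad h,k\in\Q[x],\qquad \deg h=r,\quad\deg k=m.$$
These divisors $r$ form a sublattice of the lattice of divisors of $n$ (\cite{mp}, Theorem 2.3). Given such a decomposition, we set $Z=\Z/r$ and call the blocks $X_z$, $z\in Z$, {\it fibers}. We denote by $N$ the kernel of $G$ on $Z$, and by $K$ the monodromy group of $k$ over $\C$, which is induced on a fiber by its stabilizer in $G$. The element $\tau=\sigma^r\in N$ is an $m$-cycle on every fiber, so the system is normal (cf.\ \cite{mp}, Theorem 2.10). A {\it section} is a subset of $X$ meeting each fiber in one point, and $\widehat Y$ is the set of all sections.

If $\gamma\in G$ has a cycle of length $\ell$ through $z\in Z$, then the restriction of $\gamma^\ell$ to $X_z$ is the {\it return map} of this cycle. The non-trivial return maps of all cycles of all $\gamma_i$ are, up to conjugacy, the branch cycles of $k$, each taken once.

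An indecomposable polynomial which is neither cyclic nor dihedral will be called {\it large}. The other indecomposable polynomials have prime degree.

\begin{theorem}[M\"uller \cite{mu}]\label{list}
If $k\in\Q[x]$ is large of degree $m$, then either $m=4$ and $K=S_4$, or $K$ is almost simple with socle $A_m$, $m\geq5$, or with socle $PSL_2(q)$, where $q\in\{5,8,9\}$ and $m=q+1$.
\end{theorem}

The socle of $K$ will be denoted by $S$. For $m=4$ it is the Klein four-group.

\subsection{Kernels for large right factors}

\begin{proposition}\label{large}
Let $k$ be large. Then $Z$ has a $G$-invariant partition into sets $D$ such that $N\cap S^Z=\prod_D S_D$, where $S_D\cong S$ acts faithfully on each fiber over $D$ and trivially on the other fibers. The number $|D|$ is prime to $m$ and is the degree of a right factor of $f$. If $m=4$, then the $N$-modules $S_D$ are irreducible and pairwise non-isomorphic.
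\end{proposition}

\begin{proof}
The group induced by $N$ on a fiber is normal in $K$ and contains an $m$-cycle. So it contains $S$, and equals $S_4$ if $m=4$. A block of $G$ meeting each fiber at most once has size prime to $m$, since blocks are cosets of subgroups of $\Z/n$.

Let $S$ be simple. Then $L=N\cap S^Z$ contains the last term of the derived series of $N$. Hence $L$ projects onto every coordinate and is a product of diagonal subgroups $S_D$ (see \cite{kn}, Section 3.1). The actions of $S_D$ on two fibers over $D$ are equivalent. Indeed, the subgroups of index $m$ in $S$ are conjugate unless $S=A_6$, $m=6$. In that case $\tau$ normalizes $S_D$ and is a $6$-cycle on both fibers, while an outer automorphism of $S_6$ does not preserve $6$-cycles. Thus the points with a given stabilizer in $L$ form a block having one point in each fiber over some $D$, as required.

Let $m=4$. Put $z,z'$ in the same set $D$ if the Klein groups of $X_z$ and $X_{z'}$ are isomorphic $N$-modules. The isomorphisms are unique. Hence all $X_z$, $z\in D$, are affine spaces over one space $W\cong\F_2^2$, on which the stabilizer $G_D$ acts linearly. Since $\tau$ has order two in $GL(W)\cong S_3$ and is a $|D|$-th power in $G_D$, the number $|D|$ is odd. Let $\Sigma$ be the quotient of $\prod_{z\in D}X_z$ by the vectors in $W^D$ with zero sum, and let $\Sigma_z$ be the set of $W$-equivariant bijections $X_z\to\Sigma$. Both are affine spaces over $W$. The action of $G_z$ on $\Sigma_z$ defines a covering of degree four of the $z$-line.

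The branch cycles of $k$ are transpositions or $3$-cycles, so they have fixed points. Hence each branch cycle of the right factor of $f$ of degree $4|D|$ fixes a section over $D$, and so a point of $\Sigma$. It follows that all finite local monodromies of our covering have fixed points. At infinity, $\tau^2$ translates each $X_z$ by the same vector $w$, and $\Sigma$ by $|D|w=w$. Thus $\tau$ is a transposition on $\Sigma_z$. An element of $S_4$ with a fixed point has the same index as its image in $S_3$. Therefore the total index of the covering is $3+1<6$, and $G_z$ is intransitive on $\Sigma_z$. Since $G_z$ maps onto $GL(W)$, it has a unique fixed point there.

These fixed points give a $G_D$-equivariant map $\bigcup_{z\in D}X_z\to\Sigma$, bijective on each $X_z$. Its level sets are blocks of size $|D|$, and $N$ acts in the same way on all fibers over $D$. Finally, the semisimple $N$-module $N\cap S^Z$ contains $\tau^2$, and its isotypic components are the required groups $S_D$.
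\end{proof}

\subsection{Kernels for cyclic and dihedral right factors}
If $k$ is cyclic, then $\tau$ is central in $G$. An element $\nu\in N$ acts on $X_z$ as $\tau^{\nu(z)}$, so $N$ is a subgroup of $(\Z/m)^Z$.

\begin{proposition}\label{cyc}
Let $k$ be cyclic, and let $m$ be a power of a prime $p$ which divides the degree of every non-linear right factor of $f$. Suppose that $f$ has no cyclic right factor of degree $mp$ and, if $m=2$, no right factor of degree $4$. Then for any $z\neq z'$ there is $\nu\in N$ with $\nu(z)\neq\nu(z')$.
\end{proposition}

\begin{proof}
The relation ``$\nu(z)=\nu(z')$ for all $\nu\in N$'' is $G$-invariant. If it is not the equality, then the class of $0$ contains a minimal block $B\ni0$ of size $l>1$. It corresponds to an indecomposable right factor $b$ of $h$. Let $N'$ be the kernel of $G$ on $Z/B$, and set $\kappa=\sigma^{r/l}$. A bar will denote the restriction to the union $X_B\cong\Z/ml$ of the fibers over $B$. Thus $\bar N=\sg{\bar\tau}$, and the monodromy group $\bar G_B$ of $b\circ k$ lies in $\Z/m\wr S_l$. The sum of coordinates is a homomorphism $s:\bar G_B\to\Z/m$ with $s(\bar\kappa)=1$ and $s(\bar\tau)=l$. Orbits of a non-trivial normal subgroup of $\bar G_B$ are blocks of $G$, so their length is divisible by $p$. We exclude all possibilities for $b$.

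(i) {\it The monodromy group of $b$ is solvable and $p\nmid l$.} Then $N'/N$ has a non-trivial characteristic $q$-subgroup $L/N$, where $q\neq p$. The group $\bar L$ is the direct product of $\sg{\bar\tau}$ and a non-trivial $q$-group. The latter is normal in $\bar G_B$, which is impossible.

(ii) {\it $b$ is cyclic and $l=p$.} Then $\kappa$ is central modulo $N$. Since $b\circ k$ is not cyclic, one of its branch cycles generates the group of translations of a single fiber. Taking a commutator with $\bar\kappa$, we see that $(1,-1,0,\dots,0)\in\bar N$. Hence $m=p=2$, which was excluded.

(iii) {\it $b$ is dihedral and $l=p$.} Let $g\in G_B$ be a reflection on $B$. Then $\nu=\bar\kappa\bar\kappa^{\bar g}$ is trivial on $B$ and commutes with $\bar\kappa$ modulo $\bar N$. So the $p$ coordinates of $\nu$ form an arithmetic progression, and $p$ divides $s(\nu)$. But $s(\nu)=2$ and $p$ is odd.

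(iv) {\it $b$ is large with simple socle $S$.} Let $L/N=\prod S_D$ be given by Proposition \ref{large} for $h$. The group $\bar L/\bar N$ has no non-trivial abelian normal subgroup, so the kernel of $\bar L$ on $B$ is $\sg{\bar\tau}$. All multipliers of $\Z/ml$ normalize $\bar L$. If $p\mid l$, then the multiplier $1+ml/p$ is trivial on $B$ and has coordinates $(m/p)z$, $z\in B\cong\Z/l$. Its commutators with $\bar L$ are constant vectors. Hence $S$ permutes the classes of $B$ modulo $p$ by translations, although $S$ is perfect and transitive.

If $p\nmid l$, then $s$ shows that $\bar L=\sg{\bar\tau}\times L_0$, where $L_0\cong S$ is the derived subgroup. For odd $p$, the multiplier equal to $1$ modulo $l$ and to $-1$ modulo $m$ is trivial on $B$ and so centralizes $L_0$. Hence $L_0$ preserves the set of its $l$ fixed points. For $p=2$, the number $l$ is odd. By Theorem \ref{list} the stabilizer of $z\in B$ in $L_0$ then has no subgroup of index two, and so acts trivially on $X_z$. In both cases the orbits of $L_0$ have length $l$, which is impossible.

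(v) {\it $b$ is large, $l=4$, and $p=2$.} The multiplier $1+2m$ is trivial on $B$ and has coordinates $(m/2)(0,1,0,1)$. Since $N'$ induces $S_4$ on $B$, the commutators of this multiplier with $N'$ generate on $X_B$ all vectors $(m/2)w$, where $w\in\F_2^4$ has even weight. Modulo constants, these form an $N'$-module isomorphic to the Klein group of $B$. The commutators lie in the kernel of $N'$ on $B$. Thus this module occurs twice in a chief series of $N'/N$, contrary to Proposition \ref{large} for $h$.
\end{proof}

If $k$ is dihedral, then $G$ preserves the graph with edges $\{x,\tau x\}$, which turns each fiber into a polygon. Let $\widetilde Z$ be the set of the $2r$ oriented polygons. A conjugate of $\tau$ in $G$ rotates each of them one step forward or backward.

\begin{proposition}\label{dih}
Let $k$ be dihedral, and suppose that $f$ has no dihedral right factor of degree $mq$, $q>1$. Then any two distinct elements of $\widetilde Z$ are rotated in opposite directions by some conjugate of $\tau$ in $G$.
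\end{proposition}

\begin{proof}
Working over $\C$, assume that $k=T_m$. Then $G$ acts on $\widetilde Z$ as the monodromy group of $h(v+1/v)$, and $\sigma$ has two orbits. The sets of elements rotated in the same direction by each conjugate of $\tau$ form an imprimitivity system, with blocks of size $q$, say. Considering $\tau$ itself, we see that each block lies in one orbit of $\sigma$. So the system is $\sg\sigma$-intransitive in the sense of \cite{mp}, Section 2.3. The corresponding left factor of $h(v+1/v)$ has two poles, and hence the right factor can be taken to be $v^q$. Thus $h(v+1/v)\in\C[v^q+v^{-q}]$, and $T_{mq}$ is a right factor of $f$. Therefore $q=1$.
\end{proof}

\section{Essential polynomials}
\subsection{The curve of factors}
For a permutation $g$ of a finite set $Y$, let $\fpr(g)$ and $\omega(g)$ be the numbers of its fixed points and of its cycles, divided by $|Y|$. Set $\iota(g)=1-\omega(g)$. Recall that $\omega(g)$ is the average of $\fpr$ over $\sg g$.

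Until Theorem \ref{main} we assume that $f=h\circ k$ is essential, $k$ is indecomposable, and $r\geq2$.

\begin{lemma}\label{curve}
The number $m$ divides the degree of every non-linear right factor of $f$. There is a set $\Delta\subset X$ meeting each fiber in $j$ points, $1\leq j\leq m/2$, whose stabilizer $V$ in $A$ is transitive on $Z$. Its $A$-orbit $Y$ is a single $G$-orbit, and the corresponding curve has genus at most one, that is,
\begin{equation}\label{rh}\textstyle\sum_i\iota(\gamma_i)\leq1+\omega(\sigma)\quad\text{on }Y.\end{equation}
If $k$ is not large, then $j=1$.
\end{lemma}

\begin{proof}
For all but finitely many $a$, the Galois group of $f(x)-a$ is a subgroup $V_0$ of $A$ whose fixed field has a rational place over $a$ (see \cite{kn}, Section 2). Choose $V_0$ occurring for infinitely many $a$ at which $f$ is newly reducible. Then $V_0$ is intransitive on $X$, but transitive on the blocks of every system with blocks of size greater than one. Let $\Delta$ be a shortest orbit of $V_0$. The curve corresponding to $V\geq V_0$ has infinitely many rational points. So it is absolutely irreducible, and has genus at most one by \cite{fa}.

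If a right factor had degree $m'>1$ not divisible by $m$, then $\gcd(m,m')=1$, since $k$ is indecomposable. Then $|\Delta|$ would be divisible by $n/m$ and $n/m'$, and so by $n$. Finally, if $k$ is not large, then the stabilizer of a fiber in $V_0$ acts on it as an intransitive subgroup of $AGL_1(m)$ with $m$ prime, and such a subgroup fixes a point.
\end{proof}

We use the letter $Y$ also for the curve, and call its points over $t=\infty$ {\it poles}. They correspond to the cycles of $\sigma$. The second part of the next lemma is a form of the Capelli theorem (cf.\ \cite{bkn}, Section 2).

\begin{lemma}\label{free}
Let $\Pi$ be the group of maps $x\mapsto ux+c$ of $\Z/p^{a+1}$, where $u\equiv1$ modulo $p$, and modulo $4$ if $p=2$. Then $\Pi$ acts freely on the sections of $\Z/p^{a+1}\to\Z/p^a$. Consequently, if $k$ is not large and $m=p$, then $f$ has no cyclic or dihedral right factor of degree $p^2$ for odd $p$, or of degree $8$ for $p=2$.
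\end{lemma}

\begin{proof}
An element of order $p$ of the $p$-group $\Pi$ has $u\equiv1$ and $c\equiv0$ modulo $p^a$. So it translates every fiber, at least one of them non-trivially, and fixes no section. If $f$ had a right factor as in the statement, then the stabilizer in $V$ of a corresponding block would act on it by affine maps and fix a section. This group of maps would meet $\Pi$ trivially, and its order would divide $p-1$, respectively $2$. But it is transitive on the $p$, respectively $4$, fibers in the block.
\end{proof}

\begin{lemma}\label{num}
Let $\varepsilon\leq1/3$, and let $\gamma\neq1$ be a permutation. Suppose that $\fpr\leq\varepsilon$ for all non-trivial elements of $\sg\gamma$, and $\fpr\leq\varepsilon^2$ for those of $\sg{\gamma^2}$. Then $\iota(\gamma)\geq\frac12(1-\varepsilon)$. If the order of $\gamma$ is at least $3$, then $\iota(\gamma)\geq\frac23(1-\varepsilon^2)$, and if it is at least $4$, then $\iota(\gamma)\geq\frac34(1-\varepsilon^2)$.
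\end{lemma}

\begin{proof}
The first two bounds are clear. For the third we may replace $\gamma$ by a power whose order is $4$, $6$, $9$, or a prime greater than $3$. For order $6$ we have $\omega(\gamma)\leq(1+\varepsilon+4\varepsilon^2)/6$, which is enough. In the other cases the non-regular orbits are fixed pointwise by one non-trivial element of $\sg{\gamma^2}$.
\end{proof}

\subsection{Polynomials with a cyclic right factor}

\begin{proposition}\label{pc}
If $k$ is cyclic, then $n\leq12$.
\end{proposition}

\begin{proof}
Here $m=p$ is prime, and $\widehat Y\supseteq Y$ is an affine space over $\F_p^Z\supseteq N$. The central element $\tau\in\sg\sigma$ defines an automorphism of order $p$ of the curve $Y$ which fixes every pole. Since the genus is at most one, $Y$ has at most $4$ poles if $p=2$, at most $3$ if $p=3$, and at most $2$ if $p\geq5$. In the same way, $Y$ has at most two poles if $f$ has a cyclic right factor of degree $4$.

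Write $r=p^ar'$, where $p\nmid r'$, and let $\sigma'\in\sg\sigma$ have order $r'$. Then $\sg{\sigma'}$ acts faithfully on $N$. This follows from Proposition \ref{cyc} and Lemma \ref{free}, unless $p=2$ and $f$ has a right factor of degree $4$. If this factor is cyclic, then the same statements show that $\sg{\sigma'}$ is faithful on its kernel, an abelian $2$-group, and hence on the $2$-torsion $N$ of this kernel. If it is dihedral, then Proposition \ref{dih} applies to it by Lemmas \ref{curve} and \ref{free}. It shows that
\begin{equation}\label{sep}\text{the vectors }[\sigma^{n/4},g]\in N,\ g\in G,\ \text{separate the classes modulo }n/4,\end{equation}
which again gives the claim.

Set $M=[N,\sigma']$. The set of eigenvalues of $\sigma'$ on $M$ is invariant under multipliers and generates a group of order $r'$. Hence $\dim M\geq\sum\varphi(q)$, where $q>2$ runs over the prime powers exactly dividing $r'$, and $M\neq0$ if $r'>1$.

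Since $X=\Z/p^{a+1}\times\Z/r'$, a section is a map from $\Z/r'$ to the affine space $Y_1$ of sections of $\Z/p^{a+1}\to\Z/p^a$. Taking its barycenter, we obtain a map $\pi:Y\to Y_1$ which commutes with $\Pi\leq A$. The level sets of $\pi$ are invariant under $M$ and $\sigma'$. By Lemma \ref{free}, the set $\pi(Y)$ contains at least $e=|\Pi|/p^{a+1}$ cycles of $\sigma$, and a cycle of $\sigma$ on $Y$ meets a level set in at most one orbit of $\sigma'$. Thus the number of poles is at least
\begin{equation}\label{poles}e\,\lceil |M|/r'\rceil,\qquad e=p^a\ \ (p>2),\qquad e=\max(1,2^{a-1})\ \ (p=2).\end{equation}
For $p\geq5$ this exceeds $2$ whenever $r>1$. For $p=3$ it exceeds $3$ whenever $r>4$. For $p=2$ the second factor is at least $1,2,4$ for $r'=1,3,5$, and exceeds $4$ otherwise. So, if $n>12$, then $p=2$, $n\in\{16,20,24\}$, and $Y$ has exactly four poles. In particular, $f$ has no cyclic right factor of degree $4$.

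{\it Let $n=16$.} By Proposition \ref{cyc} or \eqref{sep}, $\sigma^2$ does not centralize $N$. Since $\F_2^Z$ is a single Jordan block for $\sigma$, we have $\dim N\geq3$, and $N$ contains at least $8$ vectors fixed by $\sigma^4$. A section meets each class modulo $4$ in a set $\{x,x+4\}$, and these four elements $x$, taken modulo $8$, form a section of $\Z/8\to\Z/4$. This construction commutes with $\Pi$, so by Lemma \ref{free} it maps $Y$ onto all $16$ such sections. Its level sets are invariant under the $8$ vectors above. Hence $|Y|\geq128$, and $Y$ has at least $8$ poles, a contradiction.

For $n=20$ and $n=24$ we have $|\Pi|=|Y_1|$, so $\pi$ is onto. Each level set has exactly $4$, respectively $2$, orbits of $\sigma'$. Hence it is a single coset of $M$, where $|M|=2^{r'-1}$, and it contains a fixed point of $\sigma'$. The $\sigma'$-module $M$ is irreducible, so it is centralized by the $2$-part of $\sigma$. Therefore $Y$ is a coset of the space $U$ of all functions $\xi(z_1)+\eta(z_2)$ on $Z=\Z/2^a\times\Z/r'$. Thus $G$ preserves $U$, and permutes the vectors of weight four in $U^\perp$, which are the rectangles. Two points lie in $r'-1$ rectangles if they have the same $z_2$, in $2^a-1$ if they have the same $z_1$, and in one otherwise. So the partition by $z_2$ is $G$-invariant, and for $n=24$ the partition by $z_1$ is too.

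Call a cycle on $Z$ {\it negative} if its return map is non-trivial, and mark it with a bar. The branch cycles of $f$ have exactly one negative cycle in total.

{\it Let $n=24$.} Using $\Delta$ as a basis, represent $G$ by signed permutation matrices on $\R^Z=\R^4\otimes\R^3$. Then $Y$ is the set of tensor products of vectors with entries $\pm1$. Hence each $\gamma\in G$ is uniquely a product $\gamma'\otimes\gamma''$ of signed permutation matrices, where $\gamma''$ has an even number of negative entries. Since $M\leq G$, the matrices $\gamma''$ are transitive on the six vectors $\pm e_i$. A connected double covering of the sphere has a finite branch point. So, for some branch cycle $\gamma$, the matrix $\gamma''$ has a negative cycle, and its type is $(\bar1,\bar1,1)$ or $(\bar2,\bar1)$.

Every cycle of $\gamma'$ of odd length then produces a negative cycle of $\gamma$. For the type $(\bar2,\bar1)$, so does every cycle of length two. Hence either $\gamma'$ is a $4$-cycle, or $\gamma'$ has two $2$-cycles and $\gamma''$ is diagonal. In the first case $\gamma$ has index at least $9$ on $Z$, and the other branch cycles contribute at least $4$, since $G$ is transitive on $\Z/3$. In the second case these numbers are $6$ and at least $8$. But the total index on $Z$ is $11$.

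{\it Let $n=20$.} We may write $f=h_1(x^4+2cx^2)$, where $c\in\Q$ and $\deg h_1=5$. A section is a choice, for every root $w_i$ of $h_1-t$, of the first factor in
$$x^4+2cx^2-w_i=(x^2+y_ix+v_i)(x^2-y_ix+v_i),\qquad v_i^2=-w_i,\quad y_i^2=2(v_i-c).$$
Adding a function $\eta$ changes the signs of some $y_i$, and adding a non-constant $\xi$ changes the signs of all $v_i$. So the set $\{v_1,\dots,v_5\}$ takes two disjoint values on $Y$, and they are blocks for $h_1(-v^2)$. Hence $h_1(-v^2)=\alpha b(v)^2+\beta$, where $b\in\Q[v]$ is odd of degree five. As a covering of the line with coordinate $b(v)$, the curve $Y$ corresponds to the $32$ sections for $b\circ(y^2/2+c)$. The index at infinity is $28$, so the finite indices have sum $34$ or $36$. They depend as follows on the cycle type on five points, where non-negative fixed points are omitted:
$$\begin{array}{c|c|c|c|c}
(2)&(2,2)&(3),\ (\bar1),\ (2,\bar1),\ (2,2,\bar1)&(5),\ (\bar2),\ (\bar2,2),\ (\bar3),\ (3,\bar1)&(\bar5)\\ \hline
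8&12&16&24&28
\end{array}$$
Since $b$ is odd, the types of its branch cycles form one of the lists
$$(2)^4,\quad(3)(2)^2,\quad(3)^2,\quad(2,2)(2)^2,\quad(2,2)^2,\quad(5).$$
Without the negative cycle the sums are $32,32,32,28,24,24$. The table leaves only two positions for the negative cycle, which lies at $v=c$.

In the first, the list is $(2,2)^2$ and $b'(c)=0$. Then $b$ is proportional to $v^5-5\lambda v^3+5\lambda^2v$ with $\lambda\in\Q^*$, and $c^2/\lambda=(3\pm\sqrt5)/2$. In the second, $b$ is proportional to $v(v^2-5\lambda)^2$ with $\lambda\in\Q^*$, and $c$ is a simple root of $b(v)-b(\sqrt\lambda)$ for one choice of $\sqrt\lambda$. Then $c/\sqrt\lambda$ is a root of the irreducible cubic $x^3+2x^2-7x-16$. Both cases contradict $c^2/\lambda\in\Q$.
\end{proof}

\subsection{Polynomials with a dihedral right factor}

\begin{proposition}\label{pd}
If $k$ is dihedral, then $n\leq12$.
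\end{proposition}

\begin{proof}
Suppose that $n>12$. Here $m=p$ is an odd prime. By Lemmas \ref{curve} and \ref{free}, Proposition \ref{dih} applies, and $f$ is neither cyclic nor dihedral. A conjugate of $\tau$ in $G$ acts on $X_z$ as $\tau^{v(z)}$, where $v(z)=\pm1$. Let $T$ be the set of these vectors $v$, and let $M$ and $E$ be their spans over $\F_p$ and $\R$. The group $G$ acts on both by signed permutation matrices, and $\sigma$ acts as the shift, which has order $r$ on $M$. The module $E\otimes\C$ is irreducible, since it is generated by the vector of $\tau$, which spans the fixed space of $\sigma$. As $\tau$ is not central, $G$ fixes no non-zero vector of $M$.

The group $M$ is normal in $A$ and acts freely on $Y$. Hence $\fpr(g)\leq p^{-\rk(g)}$, where $\rk(g)=\dim(g-1)M$. If $\rk(g)=0$, then $g$ is trivial on $\widetilde Z$ by Proposition \ref{dih}, so $g=1$ or $\fpr(g)=0$. The vectors $(gv-v)/2$, $v\in T$, have entries $0,\pm1$, and two such non-zero vectors are proportional modulo $p$ only if they agree up to sign. So, if $\rk(g)=1$, then $g$ is a reflection on $E$, and in particular is not a square in $G$. Thus Lemma \ref{num} holds with $\varepsilon=1/p$ for all non-trivial elements of $G$. Also, elements of $\sg\sigma$ of order divisible by $p$ have no fixed points on $Y$.

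{\it Let $p\geq5$.} Then $\omega(\sigma)\leq(1+1/p)/n+p^{-3}<0.12$, and the bounds of Lemma \ref{num} are at least $0.4$, $0.64$, $0.72$. By \eqref{rh} there are exactly two branch cycles, an involution $g$ and an element of order three. The two branch cycles of $k$ must then be return maps of $g$ at two fixed points of $Z$. So $g$ changes the signs of two coordinates, which are independent on $M$ by Proposition \ref{dih}. Thus $\rk(g)\geq2$, and the sum in \eqref{rh} is at least $0.48+0.64=1.12$, a contradiction.

{\it Let $p=3$,} so that $r\geq5$. We first show that $d=\dim M\geq5$. Since $M$ is invariant under multipliers, the minimal polynomial of $\sigma$ on $M$ is a product $\prod\Phi_e^{m_e}$ of cyclotomic polynomials with $3\nmid e$. It has degree $d$, and $m_1\geq1$. If $d\leq4$, then only $e=1,2,4$ occur, so $3\mid r$. Let $3^a$ exactly divide $r$, and let $\rho$ be the shift by $r/3$. The operator $(\rho-1)^2=1+\rho+\rho^2$ annihilates $v\in T$ only if $\rho v=v$. Hence it does not annihilate $M$, and some $m_e$ exceeds $2\cdot3^{a-1}$. This leaves only $r=6$ and $\{m_1,m_2\}=\{1,3\}$.

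In this case one eigenspace of $\sigma^3$ on $M$ is spanned by a vector $v_0$ with entries $\pm1$. The projection $(v\pm\sigma^3v)/2$ of $v\in T$ to this eigenspace is either zero or nowhere zero. Accordingly, $v$ is either orthogonal to $v_0$ over $\R$ or equal to $\pm v_0$. The latter occurs, since $T$ spans $M$. As $G$ is transitive on $T$, any two non-proportional vectors of $T$ are orthogonal. But $\R^6$ does not contain three pairwise orthogonal vectors with entries $\pm1$. Thus $d\geq5$.

An element of $\sg\sigma$ whose order is prime to $3$ and at least $5$ has rank at least $4$, again by the invariance under multipliers. For $r=6$ the involution has rank $m_2\geq d-3\geq2$. So for $r=5,6,7$ and $r\geq8$, respectively, $\omega(\sigma)$ is at most
$$\tfrac1{15}\left(1+\tfrac4{81}\right),\qquad\tfrac1{18}\left(1+\tfrac19\right),\qquad\tfrac1{21}\left(1+\tfrac6{81}\right),\qquad\tfrac1{24}\left(1+\tfrac13+\tfrac29\right)+\tfrac1{243}.$$
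Hence $\sum\iota(\gamma_i)<29/27$. The bounds of Lemma \ref{num} are $1/3$, $16/27$, $2/3$, and $\iota\geq4/9$ for an element of rank at least two. Since $\sum\rk(\gamma_i)\geq d\geq5$, there are exactly two branch cycles, an involution $g$ and an element $\gamma$ of order $e\geq3$.

If $g$ is not a reflection on $E$, then $\iota(g)\geq4/9$ and so $e=3$. One of the two ranks is at least three. Hence the sum is at least $13/27+16/27$ or $4/9+52/81$, a contradiction.

If $g$ is a reflection, then $\gamma$ has simple eigenvalues on the irreducible module $E\otimes\C$, and there are at least five of them. So $e\geq5$. If $e=5$, then $\rk(\gamma)\geq4$. If $e=6$, then $\gamma^3$ is not a reflection. For every $e$, only the involution of $\sg\gamma$ can be a non-trivial element with $\fpr>1/9$. Thus for $e=5,6,7$ and $e\geq8$, respectively, $\omega(\gamma)$ is at most $17/81$, $7/27$, $5/21$, $1/4$. The sum is therefore at least $1/3+20/27=29/27$, a contradiction.
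\end{proof}

\subsection{Polynomials with a large right factor}
In this subsection $k$ is large. By Lemma \ref{curve} and Proposition \ref{large}, the group $G$ contains $S^Z$, and so is transitive on $\widehat Y$.

\begin{proposition}\label{sec}
If $r\geq3$ and $n>12$, then $\widehat Y$ has genus at least two.
\end{proposition}

\begin{proof}
We show that \eqref{rh} fails on $\widehat Y$, starting with three estimates. Set
$$\theta_\ell=\frac1\ell\sum_{i=1}^{\ell}m^{\gcd(i,\ell)-\ell}.$$
Then $\theta_2\leq5/8$, $\theta_3\leq3/8$, and $\theta_\ell<0.274$ for $\ell\geq4$. If $r=3$, then $m\geq5$ and $\theta_3\leq0.36$. If $\gamma$ has a cycle of length $\ell$ on $Z$ whose return map $g$ has $c$ cycles, then
\begin{equation}\label{e1}\omega(\gamma)\leq\theta_\ell\,c/m;\qquad\text{in particular,}\quad\omega(\sigma)\leq\theta_r/m.\end{equation}
Indeed, with $\delta=\gcd(i,\ell)$, the element $\gamma^i$ fixes $F^\delta\leq m^{\delta-1}F$ of the $m^\ell$ sections over this cycle, where $F$ is the number of fixed points of $g^{i/\delta}$. The average of $F$ over $i$ in a class modulo $\ell$ is at most $c$.

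Secondly, if $\gamma\in N$ has index $J$ on $X$, then
\begin{equation}\label{e2}\iota(\gamma)\geq\psi(J):=\tfrac12\left(1-(1-2/m)^J\right).\end{equation}
This is clear if $\iota\geq1/2$ on some fiber. Otherwise, the inequality $2/{\rm lcm}(a,b)-1\leq(2/a-1)(2/b-1)$ for cycle lengths shows that $1-2\iota(\gamma)\leq\prod_z(1-2J_z/m)$, where $J_z$ is the index on $X_z$, and \eqref{e2} follows. The function $\psi$ is concave and subadditive, and
$$\psi(1)=1/m,\quad\psi(2)=2/m-2/m^2,\quad\psi(m-1)>0.432,\quad\psi(2m-2)>0.49,$$
since $(1-2/m)^{m-1}\leq\exp(-2)$. Thirdly, if $o(\gamma)$ is the number of cycles of odd length of a permutation $\gamma$ divided by its degree, then
\begin{equation}\label{e3}2\iota(\gamma)=1+\iota(\gamma^2)-o(\gamma).\end{equation}

{\it Let $h$ be cyclic.} One branch cycle $\gamma_1$ is an $r$-cycle on $Z$. The others lie in $N$ and have total index $J$, where $1\leq J\leq m-1$. The return map of $\gamma_1$ has $J+1$ cycles. By \eqref{e1} and \eqref{e2} it suffices to show that $\psi(J)>\theta_r(J+2)/m$. This holds for $J=m-1$, for $J=1$ if $r\geq4$, and for $J=2$ if $r=3$. By concavity only $r=3$, $J=1$ remains. The two cycles of the return map then have coprime lengths $b,b'$, since $k$ is indecomposable. So $\gamma_1^3$ has $b^2+b'^2+3m\leq m^2+m+2$ cycles on $\widehat Y$. The proof of \eqref{e1} now gives $\omega(\gamma_1)\leq(m^2+m+6)/(3m^3)\leq0.48/m$. Hence $\omega(\gamma_1)+\omega(\sigma)<\psi(1)$, as required.

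{\it Let $h$ be dihedral.} Two branch cycles $\gamma_1,\gamma_2$ are involutions on $Z$, and the others lie in $N$. The involutions have two fixed points in total. Let the return maps $g_1,g_2$ at these points have $c_1,c_2$ cycles of odd length, and let $J$ be the total index of all other return maps. By \eqref{e3},
$$I:=c_1+c_2-2=2J+\ind(g_1^2)+\ind(g_2^2).$$
The number $I$ is even, and $2\leq I\leq2m-2$ because $k$ is not dihedral. It equals the total index on $X$ of $\gamma_1^2$, $\gamma_2^2$, and the other branch cycles taken twice. Hence
$$R:=\iota(\gamma_1^2)+\iota(\gamma_2^2)+2\textstyle\sum_{i>2}\iota(\gamma_i)\geq\psi(I),$$
and by \eqref{e3} it suffices to show that
\begin{equation}\label{e4}R>o(\gamma_1)+o(\gamma_2)+2\theta_r/m.\end{equation}
The number $o(\gamma_i)$ is at most $m^{-b}$, where $b$ is the number of $2$-cycles of $\gamma_i$ on $Z$. It is at most $m^{-b-1}c_s$ if $g_s$ is a return map of $\gamma_i$. So $o(\gamma_1)+o(\gamma_2)$ is at most $(I+2)/m^2$ for $r=3$, and at most $(I+4)/(2m^2)$ for $r\geq4$. With these bounds, \eqref{e4} holds for $I=2$. It also holds for $I=2m-2$ unless $(r,m)=(3,5)$, in which case it holds for $I=6$. By concavity only $(r,m,I)=(3,5,8)$ remains. Then $g_1=g_2=1$. Since $k$ has at least two branch cycles, the index $I$ does not come from a single $\gamma_i^2$. Hence $R\geq\psi(1)+\psi(7)>0.68$, while the right side of \eqref{e4} is at most $0.544$.

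{\it Let $h$ be neither cyclic nor dihedral.} Then $r\geq4$ and $\omega(\sigma)<0.274/m<0.07$. Assume \eqref{rh}. An element has $\iota\geq3/8$ if it is non-trivial on $Z$, and $\iota\geq15/32$ if its index on $Z$ is at least two. It has $\iota\geq5/8$ or $\iota>0.726$ if it has a cycle on $Z$ of length at least $3$ or $4$, respectively. So exactly two branch cycles are non-trivial on $Z$: a transposition $\gamma_1$, and an element $\gamma_2$ with two cycles, the longer of length three. Their contribution is at least $1$, so by \eqref{e2} there are no other branch cycles. Further, $\gamma_2^3=1$, since otherwise
$$\omega(\gamma_2)\leq\tfrac13\omega(\gamma_2^3)+\tfrac23m^{-2}\leq\tfrac38-\tfrac1{3m}.$$
Thus $\gamma_2$ has at most one non-trivial return map, which has order three. If $\gamma_1$ has two or more, then $\fpr(\gamma_1)\leq m^{-1}(1-2/m)^2\leq2/27$, and the sum in \eqref{rh} is at least $25/54+5/8>1.08$. Otherwise each of them has one. Then $\fpr(\gamma_1)\leq1/8$ and $\fpr(\gamma_2)\leq m^{-2}(1-3/m)<1/60$, and the sum exceeds $1.09$. Both cases contradict \eqref{rh}.
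\end{proof}

\begin{proposition}\label{pl}
If $n>12$, then $r=2$, the group $S$ is simple, and $\widehat Y$ has genus at most one.
\end{proposition}

\begin{proof}
Let $S$ be simple. We compare permutation modules, as in \cite{gs}. Since $S$ is doubly transitive, $\C[X_z]=\C\oplus W_z$ with $W_z$ irreducible. So $\C[\widehat Y]$ is the sum of the pairwise non-isomorphic irreducible $S^Z$-modules $\bigotimes_{z\in I}W_z$, $I\subseteq Z$. The sum of all sections contained in $\Delta$ has a non-zero component in each of them. Hence $\C[\widehat Y]$ is a quotient of the $G$-module $\C[Y]$. Twice the genus of $Y$ is $\dim{\rm Hom}_G(\C[Y],H^1)$, where $H^1$ is the first cohomology of the Galois closure. So $\widehat Y$ has genus at most one, and $r=2$ by Proposition \ref{sec}.

It remains to exclude $m=4$, $r\geq4$. By Proposition \ref{sec} we have $j=2$. For a random element of $Y$, its intersection with $X_z$ is a uniformly distributed pair, which defines one of the three partitions of $X_z$ into pairs. The partitions over two points are independent, since by Proposition \ref{large} the two maps $N\to S_3$ have different kernels. Given all partitions, the choices of pairs are independent, since $S^Z\leq G$. A non-trivial element of $S_4$ fixes at most two pairs, while $3$-cycles and $4$-cycles fix none. Hence an element of $N$ which is non-trivial on at least one, or at least two, fibers has $\fpr\leq1/3$, respectively $\fpr\leq1/9$. An element of index $b\geq1$ on $Z$ has $\fpr\leq2^{-b}/3$.

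The branch cycles of $k$ are three transpositions, or a transposition and a $3$-cycle. So Lemma \ref{num} applies to each $\gamma_i$ with $\varepsilon=1/3$. Elements of $\sg\sigma$ of order divisible by four have no fixed points, the involution has $\fpr\leq1/9$, and the other non-trivial elements have index at least four on $Z$. Thus $\omega(\sigma)\leq5/(18r)+1/96<1/12$, and $\sum\iota(\gamma_i)<13/12$. An element outside $N$ has $\iota\geq5/12$. So there are exactly two branch cycles, an involution $g$ and an element $\gamma$ of order at least three.

If $g$ has at least two non-trivial return maps, then $\iota(g)\geq4/9$. Hence $\gamma$ has order three, and so $g\notin N$. Then $\fpr(g)\leq1/18$ and $\fpr(\gamma)\leq1/12$, and the sum is at least $17/36+11/18=13/12$.

Otherwise the return maps of $\gamma$ include two transpositions or a $3$-cycle. In the first case $\gamma$ has order at least four, and in the second all its cycles on $Y$ have length divisible by three. Hence $\iota(\gamma)\geq2/3$, which forces $g\in N$. Then $\gamma$ is an $r$-cycle on $Z$ whose return map is a $3$-cycle. Since $\fpr(\gamma^3)\leq1/3$, we get $\iota(\gamma)\geq7/9$, and the sum is at least $10/9$. Both cases are impossible.
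\end{proof}

\begin{proposition}\label{pj}
If $r=2$ and $m>20$, then $j=1$.
\end{proposition}

\begin{proof}
Here $S=A_m$. For $2\leq j\leq m/2$, inclusion maps the permutation module on $j$-subsets onto that on pairs. So, as above, it suffices to exclude $j=2$. Set $\mu=\binom m2\geq210$, and let all return maps act on pairs. Let $\gamma_1$ be the branch cycle outside $N$, let $g_1$ be its return map, and set $w=\omega(g_1)+\omega(\tau)\leq1.05$. By \eqref{rh} and \eqref{e1}, with $\mu$ in place of $m$,
\begin{equation}\label{e5}\textstyle\sum_{i>1}\iota(\gamma_i)\leq w/2+w/(2\mu)<0.53.\end{equation}
For $i>1$ write $\gamma_i=(g_i,g_i')$. The Riemann--Hurwitz formula for the action of $K$ on pairs gives $\sum_{i>1}(\iota(g_i)+\iota(g_i'))\geq w-2/\mu$. Comparing cycle lengths, we see that
$$\iota(\gamma_i)\geq\tfrac12\left(\iota(g_i)+\iota(g_i')\right)+\tfrac14\min\left(\fpr(g_i),1-\fpr(g_i)\right).$$
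We may assume that $g_2\neq1$, so that $g_2$ moves at least seven pairs. If it also fixes seven pairs, then the sum in \eqref{e5} is at least $w/2+3/(4\mu)$, a contradiction. Otherwise $g_2^2$ fixes at most $13$ points, and so at most $78+(m-13)/2<0.4\mu$ pairs. Then $\iota(\gamma_2)\geq\iota(g_2)\geq\frac12(1-6/\mu)+\frac16\cdot0.6>0.58$, again contrary to \eqref{e5}.
\end{proof}

\subsection{Reducible fibers of polynomials and of their iterates}
Putting the three cases together, we obtain our main result.

\begin{theorem}\label{main}
Let $f\in\Q[x]$ be a decomposable polynomial of degree greater than $12$ which is newly reducible at infinitely many $a\in\Q$. Then $f=\alpha P^2+\beta$, where $\alpha,\beta\in\Q$ and $P\in\Q[x]$ is indecomposable with non-solvable monodromy group. The quotient of the curve $P(x)+P(y)=0$ by $(x,y)\mapsto(y,x)$ has genus at most one. If $\deg P>20$, then all but finitely many of these $a$ have the form $f(\xi)$, where $\xi,\xi'$ are conjugate quadratic irrationals with $P(\xi)+P(\xi')=0$.
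\end{theorem}

\begin{proof}
By Propositions \ref{pc}, \ref{pd}, and \ref{pl} we have $r=2$ and $S$ is simple. After a translation $h=\alpha x^2+\beta$ and $k=P$, and $\widehat Y$ is the quotient curve in the statement. In Lemma \ref{curve} we may take any $V_0$ which occurs infinitely often. So the last claim follows from Proposition \ref{pj}.
\end{proof}

\begin{corollary}\label{red}
For any $f\in\Q[x]$, the set $\Red(f)$ is the union of a finite set and the sets $\Red(u)$, where $u$ runs over the left factors of $f$ which are indecomposable, or have degree at most $12$, or are as in Theorem \ref{main}. If $f$ has no left factor of degree $2,3,4,5$, or $6$, then the indecomposable left factors suffice.
\end{corollary}

\begin{proof}
If $a\in\Red(f)$, then some left factor of $f$ is newly reducible at $a$. Up to linear changes there are finitely many left factors, and we apply Theorem \ref{main} to each of them.
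\end{proof}

\begin{corollary}\label{it}
Let $f\in\Q[x]$ have degree $n\geq2$. Then $\Red(f^{\circ l})\setminus\Red(f^{\circ3})$ is finite for every $l$. If $n\not\equiv2\pmod4$, then $\Red(f^{\circ l})\setminus\Red(f^{\circ2})$ is finite as well.
\end{corollary}

\begin{proof}
Let $u$ be an essential left factor of $f^{\circ l}$ of degree $d$. For $i\leq l$, it is a left factor of $f^{\circ i}$ if and only if $d\mid n^i$. If $d\leq12$, then $d\mid n^3$, and $d\mid n^2$ unless $d=8$ and $n\equiv2\pmod 4$. Otherwise, by Theorem \ref{main} and the Jordan--H\"older theorem (\cite{mp}, Corollary 2.11), all maximal decompositions of $u$ have length at most two. The numbers $\gcd(d,n^i)$, $0\leq i\leq l$, are degrees of left factors of $u$, and they strictly increase until they reach $d$. Hence $d\mid n^2$.
\end{proof}

\noindent{\bf Remark.} The finite sets above come from the Faltings theorem and are not effective. The proofs use all multipliers, and the case $n=20$ of Proposition \ref{pc} uses the rationality of $c$. We make no claim for other number fields.

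\section{Appendix}
In this appendix we show that Theorem \ref{main} and Corollary \ref{it} cannot be improved by lowering the numbers $12$ and $3$, or by omitting the polynomials \eqref{sq}.

\subsection{An essential polynomial of degree $12$}
Let $k=x^4+3x^2+x+3/2$ and $f=k^3$. The discriminant of $k(x)-w$ is $729-256w^3$. So $k$ has three simple critical values with the same cube, and $K=S_4$. By \cite{mp}, Corollary 2.11, a cubic right factor of $f$ would be cyclic. This is impossible, since $f=x^{12}+9x^{10}+\cdots$ is not a polynomial in any $(x-c)^3$. Thus $x^3$ is the only proper non-linear left factor, and $S^Z\leq G$ by Proposition \ref{large}.

On the $64$ sections, $\sigma$ has one cycle of length $4$ and five of length $12$. The two branch cycles have orders $3$ and $2$, with $4$ and $8$ fixed points. The total index is $58+40+28=126$, so $\widehat Y$ has genus zero. Its unique pole of order four is rational, and hence $\widehat Y\cong{\mathbb P}^1_\Q$. Over $\Q(\widehat Y)$ the polynomial $f(x)-t$ has a cubic factor, while $x^3-t$ is irreducible, because $N$ is transitive on $\widehat Y$. By the Hilbert theorem $f$ is essential.

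\subsection{Essential polynomials of large degree}
Let $P=x^{m-1}(x-1)$, $m\geq5$, and $f=P^2$. The polynomial $P$ is indecomposable. Since the two roots of $f$ have different multiplicities, $f$ has no quadratic right factor. So $x^2$ is its only proper non-linear left factor. Let $\lambda$ be a real quadratic irrational of norm one, and set
$$\xi=\frac{1+\lambda^{m-1}}{1+\lambda^m}.$$
The conjugate of $\xi$ is $\xi'=\lambda\xi$, and $P(\xi')=-P(\xi)\neq0$. Thus $a=f(\xi)$ is rational and is not a square, while $f(x)-a$ has a quadratic factor. Hence $f$ is essential.

\subsection{An essential third iterate}
Let $f=x^2-1$, so that $f^{\circ3}=x^8-4x^6+4x^4-1$. For a point of the rational conic $u^2-2s^2=4$, set
$$w=us^2+\tfrac12u^2s,\qquad y=2-\tfrac12s^4+uw,\qquad Q=x^4+ux^3+s^2x^2+wx+y.$$
Comparing coefficients, we find that $Q(x)Q(-x)=f^{\circ3}(x)-a$, where $a=-1-y^2$. The function $a$ is not constant on the conic. At $(u,s)=(2,0)$ we have $a=-5$, and $f^{\circ2}(x)+5=x^4-2x^2+5$ is irreducible. By the Hilbert theorem, $f^{\circ2}(x)-a$ is irreducible at infinitely many rational points of the conic. Hence $\Red(f^{\circ3})\setminus\Red(f^{\circ2})$ is infinite.

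\end{document}
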